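\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=27truemm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}{Example}[section]
\newtheorem{conv}{Convention}[section]

\title[Sharp/flat $2$-adic $L$-functions and quadratic twists]
{An elementary proof of the Matsuno-type formula\\
for sharp/flat $2$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curve, supersingular reduction, quadratic twist,
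modular symbol, $2$-adic $L$-function, Iwasawa invariants}
\subjclass[2020]{11R23 (Primary), 11F67, 11G05}

\begin{document}

\begin{abstract}
Adachi has determined how Sprung's sharp/flat $2$-adic $L$-functions of an
elliptic curve with good supersingular reduction at $2$ change modulo $2$
under quadratic twists, and has deduced a formula for their
$\lambda$-invariants. We give a short proof of both results. The integrality
of modular symbols and the comparison of periods are derived from the Hecke
relation at $2$, without any result on Manin constants, isogenies or
N\'eron periods of twists. The conductor need not be square-free.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

Matsuno \cite{Mat08} computed the change of the $2$-adic Iwasawa
$\lambda$-invariant under quadratic twists for elliptic curves with good
ordinary reduction at $2$. At a supersingular prime, Iwasawa invariants are
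attached to the sharp/flat $L$-functions of Sprung \cite{Spr17}, which
generalize the plus/minus $L$-functions of Pollack \cite{Pol03}. Adachi
\cite{Ada26} recently proved the counterpart of Matsuno's formula for these
functions. The purpose of this note is to give a simpler proof.

Let $A$ be an elliptic curve over $\Q$ of conductor $N_A$ with good
supersingular reduction at $2$, and let $\omega$ be the nontrivial character
modulo $4$. For $*\in\{\sharp,\flat\}$ and $i\in\{0,1\}$, we write
$L_2^*(A,\omega^i,T)\in\Lambda:=\Z_2\llbracket T\rrbracket$ for Sprung's
function, normalized as in \cite{Ada26}, and $\mu_2^*(A,\omega^i)$,
$\lambda_2^*(A,\omega^i)$ for its Iwasawa invariants. A bar denotes reduction
modulo $2$. Thus $F\in\Lambda$ has $\mu(F)=0$ exactly when $\overline F\neq0$,
and then $\lambda(F)=\ord_T\overline F$. Define $t:\Z_2^\times\to\Z_2$ by
$a=\pm5^{t(a)}$. Write $L(A,s)=\prod_\ell P_\ell(A,\ell^{-s})^{-1}$, and for an
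odd prime $\ell$ put
\[
\cP_\ell(A):=\overline{P_\ell\bigl(A,(1+T)^{-t(\ell)}\bigr)}
\in\F_2\llbracket T\rrbracket,\qquad
n_\ell:=\ord_2\Bigl(\frac{\ell^2-1}{8}\Bigr).
\]
We first show that a curve and its twist have the same sharp/flat functions
modulo $2$, once the Euler factors at the ramified primes are removed.

\begin{thm}[Theorem \ref{Thm:congruence}]\label{Main0}
Suppose that $E/\Q$ is an elliptic curve with good supersingular reduction
at $2$, and that $E^D$ is its quadratic twist by a positive square-free
integer $D\equiv1\bmod4$. Then, for all $*\in\{\sharp,\flat\}$ and
$i\in\{0,1\}$,
\[
\overline{L_2^*(E^D,\omega^i,T)}\prod_{\ell\mid D}\cP_\ell(E^D)
=\overline{L_2^*(E,\omega^i,T)}\prod_{\ell\mid D}\cP_\ell(E).
\]
\end{thm}

Evaluating the Euler factors gives the next theorem. For square-free $N_E$,
its two parts are Theorems 1.1 and 1.3 of \cite{Ada26}.

\begin{thm}[Theorem \ref{Thm:Matsuno}]\label{Main1}
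With $E$ and $D$ as above, suppose that $\ell^2\nmid N_E$ for every prime
$\ell\mid D$. Let $\widetilde E_\ell$ denote the reduction of $E$ at $\ell$,
and put
\[
\Delta_E(D):=\sum_{\substack{\ell\mid D\\ \ell\mid N_E}}2^{n_\ell}
+\sum_{\substack{\ell\mid D,\ \ell\nmid N_E\\
2\mid\#\widetilde E_\ell(\F_\ell)}}2^{n_\ell+1}.
\]
\begin{enumerate}
\item There is a unit $u\in\F_2\llbracket T\rrbracket^\times$ such that, for
all $*$ and $i$,
\[
\overline{L_2^*(E^D,\omega^i,T)}
=u\,T^{\Delta_E(D)}\,\overline{L_2^*(E,\omega^i,T)}.
\]
\item If $\mu_2^*(E,\omega^i)=0$ for a given $*$ and $i$, then
$\mu_2^*(E^D,\omega^i)=0$ and
\[
\lambda_2^*(E^D,\omega^i)=\lambda_2^*(E,\omega^i)+\Delta_E(D).
\]
\end{enumerate}
\end{thm}

The only earlier proof known to us is that of \cite{Ada26}. We share its
starting point, namely Birch's twisting identity and the fact that a
quadratic character is trivial modulo $2$. We simplify its three main steps.
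\begin{enumerate}
\item[(a)] \emph{Periods.} The periods of the two newforms must be compared
$2$-adically. In \cite[\S3.1]{Ada26} this goes through N\'eron periods. It
uses the theorem of Abbes--Ullmo \cite{AU96} on the Manin constant, a study
of isogenies and real components, and Pal's results \cite{Pal12} on twists.
Here it follows from Lemma \ref{Lem:injective}, an elementary statement
about functions $\Q/\Z\to\F_2$.
\item[(b)] \emph{Integrality.} In \cite[\S2.1]{Ada26} the denominators of
modular symbols are bounded using the rationality of the cusps, the
Manin--Drinfeld theorem and Serre's description of supersingular torsion.
Here the Hecke relation at $2$ suffices (Lemma \ref{Lem:integral}).
\item[(c)] \emph{Passage to the limit.} In \cite[\S\S2.3, 3.3]{Ada26}
Sprung's construction is extended to tame level $D$, and a compactness
argument compares non-unique finite-layer vectors with their limit. Here the
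Euler factors are removed on modular symbols, so no tame level occurs, and
$\overline{L_2^*}$ is read off directly from the Mazur--Tate elements
(Lemma \ref{Lem:mod2}).
\end{enumerate}
Besides textbook facts, we use only the modularity theorem and the theorem
of Sprung that defines $L_2^\sharp$ and $L_2^\flat$.

Several of the ideas are older. Proving Kida-type formulas by congruences
between characters is the method of Sinnott \cite{Sin84} and Matsuno
\cite{Mat00}; for odd supersingular primes see Pollack--Weston \cite{PW06}
and Pratap--Ray \cite{PR25}. Comparing congruent forms after removing Euler
factors follows Greenberg--Vatsal \cite{GV00} and Emerton--Pollack--Weston
\cite{EPW06}; see Corpuz--Lei \cite{CL25} for non-ordinary primes. In that
method the periods are usually controlled by Ihara's lemma, and Lemma
\ref{Lem:injective} is our substitute for it. Stevens \cite[\S5]{Ste89} used
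the twisting identity to compare period lattices. The analogue of Theorem
\ref{Main1}(2) for Selmer groups is proved in \cite{Ada26b}. For applications
of the formula to the distribution of $\lambda$-invariants, which we do not
revisit, see \cite[Corollary 1.4 and Theorem 1.5]{Ada26}.

\subsection*{Organization of the paper}
Section \ref{sec:L} treats a single curve and expresses its sharp/flat
functions modulo $2$ through modular symbols. Section \ref{sec:twist} compares
the symbols of $E$ and $E^D$ and proves both theorems. Section \ref{sec:ex}
contains two examples.

%%%%%%%%%%%%%%%%%%%%%%
\section{The sharp/flat $2$-adic $L$-functions modulo $2$}\label{sec:L}
%%%%%%%%%%%%%%%%%%%%%%

From now on $i\in\{0,1\}$ is fixed and mostly omitted from the notation. Let
$A$ be as in the introduction. By the modularity theorem \cite{BCDT01,Car86},
there is a weight-two newform $f=\sum a_nq^n$ on $\Gamma_0(N)$, where $N=N_A$,
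such that $\sum a_nn^{-s}=L(A,s)$. The hypothesis at $2$ says that
\emph{$N$ is odd and $a_2$ is even}. We write $\Z_{(2)}$ for the ring of
rational numbers with odd denominator.

\subsection{Modular symbols}

For a weight-two cusp form $h$ on some $\Gamma_0(M)$ and $r\in\Q$, put
\[
\phi(h,r):=2\pi\sqrt{-1}\int_\infty^rh(z)\,dz,\qquad
\psi(h,r):=\phi(h,r)+(-1)^i\phi(h,-r),
\]
and let $\phi(h,\infty):=0$. Both functions depend only on $r$ modulo $\Z$.
We recall some standard facts \cite[Chapter II]{Cre97}. The numbers
$\phi(f,\gamma\infty)$ with $\gamma\in\Gamma_0(N)$ form the period lattice
$\cL_f$. The class of $\phi(f,r)$ modulo $\cL_f$ depends only on the
$\Gamma_0(N)$-orbit of $r$, and there are finitely many orbits. Finally,
$\phi(f,-r)=\phi(f,r)^c$, where $c$ is complex conjugation.

\begin{conv}\label{Conv}
Let $\Omega_f$ be a generator of the infinite cyclic group
$\{w+(-1)^iw^c\mid w\in\cL_f\}$, and put
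\[
x_f(r):=\psi(f,r)/\Omega_f,\qquad [r]_f:=x_f(r)/2 .
\]
Up to sign, this is the normalization of \cite[Convention 2.1]{Ada26}. Indeed,
by the definition of the Manin constant, $\cL_f$ is the N\'eron lattice of the
optimal curve divided by that constant. Let $w^+$ and $w^-$ generate the real
and the purely imaginary elements of $\cL_f$. If the real locus of the optimal
curve has two components, then $\cL_f=\Z w^++\Z w^-$ and both conventions give
the periods $2w^\pm$. Otherwise $\cL_f=\Z w^++\Z(w^++w^-)/2$ and both give
$w^\pm$.
\end{conv}

The equation $T_2f=a_2f$ gives
$a_2x_f(r)=x_f(2r)+x_f(\frac r2)+x_f(\frac{r+1}2)$, which we use in the form
\begin{equation}\label{eq:Hecke}
x_f(4r)=a_2x_f(2r)-x_f(r)-x_f(r+\tfrac12).
\end{equation}
Bounding denominators by means of a Hecke operator is an idea of Manin
\cite{Man72}.

\begin{lem}\label{Lem:integral}
The function $x_f$ takes values in $\Z_{(2)}$, and $\overline{x_f}\neq0$.
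\end{lem}

\begin{proof}
By Convention \ref{Conv}, $x_f$ takes the value $1$, and $x_f$ modulo $\Z$ is
constant on $\Gamma_0(N)$-orbits. Hence its values generate a finitely
generated subgroup $H$ of $\C/\Z$.

Any class in $\Q/\Z$ is represented by a reduced fraction $b/d$ with $b$ odd.
The fractions $r=b/(4d)$ and $r+N/2=(b+2Nd)/(4d)$ are reduced, with equal
denominators and with numerators congruent modulo $N$. They are therefore
$\Gamma(N)$-equivalent \cite[Proposition 3.8.3]{DS05}. As $N$ is odd, we get
$x_f(r+\frac12)\equiv x_f(r)\bmod\Z$, and \eqref{eq:Hecke} becomes
\[
x_f(b/d)\equiv a_2x_f(2r)-2x_f(r)\bmod\Z .
\]
As $a_2$ is even, $H=2H$. So $H$ is finite of odd order.
\end{proof}

\subsection{Mazur--Tate elements}

For $n\geq0$, let $\Lambda_n:=\Lambda/((1+T)^{2^n}-1)$, so that
$\Lambda_n/2\Lambda_n=\F_2[T]/(T^{2^n})$. For a function $x$ on $\Q/\Z$ with
values in $\Z_2$ or in $\F_2$, define
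\[
\theta_n(x):=\sum_{j\in\Z/2^n\Z}x\Bigl(\frac{5^j}{2^{n+2}}\Bigr)(1+T)^j
\]
in $\Lambda_n$ or in $\Lambda_n/2\Lambda_n$, respectively. Pairing $a$ with
$-a$ shows that $\theta_n(x_f)$ is the usual Mazur--Tate element
$\sum_a[a/2^{n+2}]_f\,\omega^i(a)(1+T)^{t(a)}$, where $a$ runs over
$(\Z/2^{n+2}\Z)^\times$.

For an integer $m\geq1$, put $(S_mx)(r):=x(mr)$. If $x$ is an even function,
such as $\overline{x_f}$, and $\ell$ is an odd prime, then shifting $j$ by
$t(\ell)$ gives
\begin{equation}\label{eq:shift}
\theta_n(S_\ell x)=(1+T)^{-t(\ell)}\theta_n(x).
\end{equation}

\subsection{The logarithmic matrix and reduction modulo $2$}

Let $\alpha,\beta$ be the roots of $X^2-a_2X+2$. They are distinct, since
$a_2^2\neq8$. For $\xi\in\{\alpha,\beta\}$, the Amice--V\'elu--Vi\v{s}ik
function $L_\xi(T)$ is the integral of $\omega^i(a)(1+T)^{t(a)}$ over
$\Z_2^\times$ against the admissible distribution
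\[
a+2^m\Z_2\longmapsto\xi^{-m}[a/2^m]_f-\xi^{-m-1}[a/2^{m-1}]_f;
\]
see \cite[Chapter I]{MTT86}. If $\zeta^{2^n}=1$, the integrand at $T=\zeta-1$
depends only on $a$ modulo $2^{n+2}$, so
\begin{equation}\label{eq:values}
\xi^{n+3}L_\xi=\xi\,\theta_n(x_f)-\theta_n(S_2x_f)\qquad\text{at }T=\zeta-1.
\end{equation}
For $j\geq1$, put $\Phi_j:=1+(1+T)^{2^{j-1}}$, and let
\[
C_j:=\begin{pmatrix}a_2&1\\-\Phi_j&0\end{pmatrix},\qquad
C:=\begin{pmatrix}a_2&1\\-2&0\end{pmatrix},\qquad
B:=\begin{pmatrix}-1&-1\\ \beta&\alpha\end{pmatrix}.
\]

\begin{thm}[Sprung {\cite[Theorem 2.14]{Spr17}}]\label{Thm:Sprung}
There is a unique pair $L^\sharp,L^\flat\in\Lambda[1/2]$ such that, on the
open unit disc,
\[
(L_\alpha,L_\beta)=(L^\sharp,L^\flat)\lim_{n\to\infty}C_1\cdots C_nC^{-(n+3)}B.
\]
\end{thm}

This is the definition of $L_2^*(A,\omega^i,T):=L^*$. We quote it with $2$
inverted, so that the statement is unaffected by rational rescaling of the
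period. Relations like the following one are well known
\cite{Pol03,Spr17}; we include a direct proof.

\begin{lem}\label{Lem:mod2}
Both $L^\sharp$ and $L^\flat$ lie in $\Lambda$. With
$q_n:=\lfloor2^n/3\rfloor$, we have
\[
\theta_n(\overline{x_f})\equiv T^{q_n}\,\overline{L^*}\bmod T^{2^n},
\]
where $*=\sharp$ for odd $n$ and $*=\flat$ for even $n$.
\end{lem}

\begin{proof}
Define $F_0:=L^\flat$, $F_1:=L^\sharp$ and $F_{n+1}:=a_2F_n-\Phi_nF_{n-1}$, so
that
\[
(L^\sharp,L^\flat)C_1\cdots C_n=(F_{n+1},F_n).
\]
Let $\zeta^{2^n}=1$. At $T=\zeta-1$ we have $C_j=C$ for $j>n$, so the limit in
Theorem \ref{Thm:Sprung} equals its $n$-th term. The columns of $B$ are
eigenvectors of $C$ with eigenvalues $\alpha$ and $\beta$. By
\eqref{eq:values}, Theorem \ref{Thm:Sprung} at $T=\zeta-1$ therefore reads
\begin{align*}
\alpha\,\theta_n(x_f)-\theta_n(S_2x_f)&=-F_{n+1}+\beta F_n,\\
\beta\,\theta_n(x_f)-\theta_n(S_2x_f)&=-F_{n+1}+\alpha F_n.
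\end{align*}
Subtracting and letting $\zeta$ vary, we find $\theta_n(x_f)=-F_n$ in
$\Lambda_n[1/2]$.

Let $k\geq0$ be least with $2^kL^\sharp,2^kL^\flat\in\Lambda$. Modulo $2$ we
have $a_2\equiv0$ and $\Phi_n\equiv T^{2^{n-1}}$. Since $q_0=q_1=0$ and
$q_{n+1}=q_{n-1}+2^{n-1}$, the recursion gives
$\overline{2^kF_n}=T^{q_n}\overline{2^kL^*}$. As $\Lambda_n$ is $2$-torsion-free,
it follows that
\[
2^k\theta_n(\overline{x_f})\equiv T^{q_n}\,\overline{2^kL^*}\bmod T^{2^n}.
\]
If $k>0$, the left side is zero. Since $2^n-q_n\to\infty$, both $2^kL^\sharp$
and $2^kL^\flat$ then vanish modulo $2$, contrary to the choice of $k$. Hence
$k=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Sharp/flat Iwasawa invariants of quadratic twists}\label{sec:twist}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Euler factors on modular symbols}

Let $V$ be the space of functions $v:\Q/\Z\to\F_2$ such that
\begin{equation}\label{eq:V}
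v(4r)=v(r)+v(r+\tfrac12)\qquad\text{for all }r.
\end{equation}
It contains $\overline{x_f}$ by \eqref{eq:Hecke}, and it is stable under $S_m$
for odd $m$. The following lemma is the key step. It shows that removing an
Euler factor cannot make a symbol vanish modulo $2$.

\begin{lem}\label{Lem:injective}
Let $\ell$ be an odd prime, and let $P\in\F_2[X]$ satisfy $P(0)=1$. Then
$P(S_\ell)$ is injective on $V$.
\end{lem}

\begin{proof}
Let $v\in V$ satisfy $P(S_\ell)v=0$. Fix an odd $d\geq1$, and put
\[
R_n:=\{b/(2^nd)\mid b\text{ odd}\}\subset\Q/\Z\qquad(n\geq0).
\]
As $d$ and $n$ vary these sets cover $\Q/\Z$, so it is enough to show that $v$
vanishes on each $R_n$.

Since $X$ is a unit of the finite ring $\F_2[X]/(P)$, we can choose $e\geq1$
with $P\mid X^e-1$ and $\ell^e\equiv1\bmod4d$. Then $v(\ell^er)=v(r)$ for all
$r$. Let $k:=\ord_2(\ell^e-1)\geq2$. For $r\in R_{k+1}$ we have
$\ell^er=r+\frac12$ in $\Q/\Z$, so $v(4r)=0$ by \eqref{eq:V}. Thus $v$ vanishes
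on $R_{k-1}$. Doubling $e$ increases $k$ by exactly one, so $v$ vanishes on
$R_n$ for all large $n$.

Finally, $R_n=4R_{n+2}$ and $R_{n+2}+\frac12=R_{n+2}$ for every $n\geq0$. By
\eqref{eq:V}, vanishing on $R_{n+2}$ implies vanishing on $R_n$, and descending
induction finishes the proof.
\end{proof}

\subsection{Modular symbols of quadratic twists}

Let $E$ and $D$ be as in Theorem \ref{Main0}; we may assume $D>1$. The
character $\chi$ of $\Q(\sqrt D)$ is even and has conductor $D$. For a prime
$p\nmid D$, twisting by $\chi$ preserves good reduction, and
$P_p(E^D,X)=P_p(E,\chi(p)X)$. In particular, \S\ref{sec:L} applies to $E^D$ as
well as to $E$. Let $f$ and $g$ be the newforms of $E$ and $E^D$, and put
\[
y_f:=\prod_{\ell\mid D}P_\ell(E,\ell^{-1}S_\ell)\,x_f,\qquad
y_g:=\prod_{\ell\mid D}P_\ell(E^D,\ell^{-1}S_\ell)\,x_g .
\]
By Lemmas \ref{Lem:integral} and \ref{Lem:injective}, these functions take
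values in $\Z_{(2)}$, and neither vanishes identically modulo $2$.

\begin{prop}\label{Prop:twist}
We have $\overline{y_g}=\overline{y_f}$.
\end{prop}

\begin{proof}
For $h\in\{f,g\}$, let $h^\circ:=\sum_{(n,D)=1}a_n(h)q^n$. Its Dirichlet series
is that of $h$ with the Euler factors at the primes $\ell\mid D$ removed.
Multiplying the Dirichlet series by $m^{-s}$ replaces $h(z)$ by $h(mz)$, and
hence $\psi(h,r)$ by $m^{-1}\psi(h,mr)$. Therefore
$y_h(r)=\psi(h^\circ,r)/\Omega_h$.

Let $\tau$ be the Gauss sum of $\chi$, and let $\varepsilon\in\{\pm1\}$ be the
sum of the primitive $D$-th roots of unity. Since $a_n(g)=\chi(n)a_n(f)$ for
$(n,D)=1$, comparing Fourier coefficients gives
\[
\tau g^\circ(z)=\sum_a\chi(a)f^\circ\Bigl(z+\frac aD\Bigr),\qquad
\varepsilon f^\circ(z)=\sum_af^\circ\Bigl(z+\frac aD\Bigr),
\]
where $a$ runs over $(\Z/D\Z)^\times$. Integrate from $\infty$ to $r$ and to
$-r$, replacing $a$ by $-a$ in the second case. With
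$\rho:=\tau\Omega_g/\Omega_f\in\C$, we obtain
\[
\rho\,y_g(r)=\sum_a\chi(a)\,y_f\Bigl(r+\frac aD\Bigr),\qquad
\varepsilon\,y_f(r)=\sum_ay_f\Bigl(r+\frac aD\Bigr).
\]
The two sums lie in $\Z_{(2)}$ and agree modulo $2$. Hence
\[
\rho\,y_g(r)\in y_f(r)+2\Z_{(2)}\qquad\text{for all }r.
\]
Choosing $r$ with $y_g(r)$ a unit shows that $\rho\in\Z_{(2)}$. Choosing $r$
with $y_f(r)$ a unit then shows that $\rho\equiv1\bmod2$.
\end{proof}

\subsection{The congruence and the Matsuno-type formula}

\begin{thm}\label{Thm:congruence}
For $*\in\{\sharp,\flat\}$, the following holds in $\F_2\llbracket T\rrbracket$:
\[
\overline{L_2^*(E^D,\omega^i,T)}\prod_{\ell\mid D}\cP_\ell(E^D)
=\overline{L_2^*(E,\omega^i,T)}\prod_{\ell\mid D}\cP_\ell(E).
\]
\end{thm}

\begin{proof}
Let $G$ be the left side minus the right side. Take $n$ odd if $*=\sharp$, and
even if $*=\flat$. By Lemma \ref{Lem:mod2}, \eqref{eq:shift} and Proposition
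\ref{Prop:twist},
\[
T^{q_n}G\equiv\theta_n(\overline{y_g})-\theta_n(\overline{y_f})=0\bmod T^{2^n}.
\]
Since $2^n-q_n\to\infty$, we get $G=0$.
\end{proof}

It remains to evaluate the Euler factors. This is the usual calculation
(cf.\ \cite{Mat00} and \cite[\S3.3]{Ada26}).

\begin{lem}\label{Lem:Euler}
For an odd prime $\ell$, the order $e_\ell(A):=\ord_T\cP_\ell(A)$ is given by
\[
e_\ell(A)=\begin{cases}
2^{n_\ell}&\text{if $A$ has multiplicative reduction at $\ell$},\\
2^{n_\ell+1}&\text{if $\ell\nmid N_A$ and $\#\widetilde A_\ell(\F_\ell)$ is even},\\
0&\text{otherwise}.
\end{cases}
\]
\end{lem}

\begin{proof}
From $\ell^2=5^{2t(\ell)}$ we get $\ord_2(\ell^2-1)=\ord_2t(\ell)+3$. Thus
$-t(\ell)=2^{n_\ell}s$ with $s\in\Z_2^\times$. In $\F_2\llbracket T\rrbracket$
we have $X:=(1+T)^{-t(\ell)}=(1+T^{2^{n_\ell}})^s$, so
$\ord_T(1+X)=2^{n_\ell}$.

At an additive prime $\cP_\ell(A)=1$, and at a multiplicative prime
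$\cP_\ell(A)=1+X$. At a good prime $\cP_\ell(A)=1+a_\ell X+X^2$, where
$a_\ell\equiv\#\widetilde A_\ell(\F_\ell)\bmod2$. This is $(1+X)^2$ if $a_\ell$
is even, and a unit if $a_\ell$ is odd.
\end{proof}

\begin{thm}\label{Thm:Matsuno}
Suppose that $\ell^2\nmid N_E$ for every prime $\ell\mid D$. Then
\[
\overline{L_2^*(E^D,\omega^i,T)}
=u\,T^{\Delta_E(D)}\,\overline{L_2^*(E,\omega^i,T)}
\]
with $u\in\F_2\llbracket T\rrbracket^\times$ independent of $*$ and $i$. If
$\mu_2^*(E,\omega^i)=0$, then $\mu_2^*(E^D,\omega^i)=0$ and
$\lambda_2^*(E^D,\omega^i)=\lambda_2^*(E,\omega^i)+\Delta_E(D)$.
\end{thm}

\begin{proof}
Let $\ell\mid D$. Since $E$ is semistable at $\ell$, inertia at $\ell$ acts
unipotently on its $2$-adic Tate module. An inertia element $\sigma$ with
$\chi(\sigma)=-1$ thus has $-1$ as its only eigenvalue on the Tate module of
$E^D$. So $E^D$ is additive at $\ell$, and $\cP_\ell(E^D)=1$. By Lemma
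\ref{Lem:Euler}, $\prod_{\ell\mid D}\cP_\ell(E)=uT^{\Delta_E(D)}$ for a unit $u$
depending only on $E$ and $D$. Theorem \ref{Thm:congruence} now gives the first
assertion, and taking $\ord_T$ gives the second.
\end{proof}

\begin{rem}
With no condition on $N_E$, Theorem \ref{Thm:congruence} and Lemma
\ref{Lem:Euler} show that $\mu_2^*(E,\omega^i)=0$ if and only if
$\mu_2^*(E^D,\omega^i)=0$. In that case
\[
\lambda_2^*(E^D,\omega^i)-\lambda_2^*(E,\omega^i)
=\sum_{\ell\mid D}\bigl(e_\ell(E)-e_\ell(E^D)\bigr).
\]
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:ex}
%%%%%%%%%%%%%%%%%%%%%%

\begin{exa}
Take $E:y^2+y=x^3+x^2-x-1$, of conductor $101$, and $D=21$. The curve has $6$
points over $\F_3$ and $10$ over $\F_7$, and $n_3=0$, $n_7=1$. Hence
$\Delta_E(21)=2+4=6$. This matches the computation reported in
\cite[\S5.1]{Ada26}, where for $i=0$ the pair
$(\lambda_2^\sharp,\lambda_2^\flat)$ is $(1,4)$ for $E$ and $(7,10)$ for
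$E^{21}$.
\end{exa}

\begin{exa}
The curve $E:y^2+y=x^3$ has $a_2=0$ and conductor $27$, which is not
square-free. It has $6$ points over $\F_5$, and $t(5)=1$. For all $*$ and $i$,
Theorem \ref{Thm:congruence} gives
\[
\overline{L_2^*(E^5,\omega^i,T)}
=\frac{T^2}{(1+T)^2}\,\overline{L_2^*(E,\omega^i,T)}.
\]
\end{exa}

\end{document}
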